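\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Distributed Capacity with Power Control]{A Distributed Constant-Factor Approximation for Wireless Capacity with Power Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study capacity maximization in the SINR model when a sender learns only whether its own transmissions succeed. \'Asgeirsson and Mitra showed that no-regret learning comes within a factor $O(\log\Delta)$ of the optimum $OPT_P$ with arbitrary powers, where $\Delta$ is the ratio of the extreme link lengths. We give a distributed algorithm that comes within a \emph{constant} factor. It works in every metric space, for every path-loss exponent and noise level, and senders need not know the lengths of their links. Up to logarithmic factors, it converges on $n$ links in $n/|OPT_P|$ rounds. The one exception is a network with negligible noise and bounded uniform-power capacity, where it takes $(n/|OPT_P|)^2$ rounds. We prove that both exponents are optimal.
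\end{abstract}

\maketitle

\section{Introduction}
Given $n$ wireless links, each a sender and a receiver, the \emph{capacity} problem asks for as many links as possible that can transmit together. In the physical or SINR model, a transmission succeeds when its signal is sufficiently stronger than the noise and all other signals combined. The answer depends on the powers allowed. We write $OPT$ for an optimal set when all senders use full power, and $OPT_P$ for an optimal set when each may choose its own.

For centralized algorithms the problem is well understood. Kesselheim approximates $|OPT_P|$ within a constant factor \cite{K11}, even in general metrics and with a power limit \cite{K12}. The powers have to depend on the instance. Uniform power can lose a factor $\Omega(\log\Delta)$ \cite{MW06}, and for powers that depend only on link length the right factor is $\Theta(\log\log\Delta)$ \cite{H12,HHMW13}.

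Less is known about distributed algorithms. Andrews and Dinitz \cite{AD09} and Dinitz \cite{D10} introduced a game in which a sender observes only the outcome of its own transmissions. \'Asgeirsson and Mitra \cite{AM11} proved that after $O((n/|OPT|)^2\log n)$ rounds of no-regret play, the average number of successes is $\Omega(|OPT|)=\Omega(|OPT_P|/\log\Delta)$. Their analysis has since been extended, for example to jamming \cite{DHK13}. To our knowledge, $O(\log\Delta)$ has remained the best ratio against $OPT_P$ with this feedback. Adding power levels to the game does not help, since full power is always at least as good for a player as any lower positive power.

Other distributed results assume more. Pei and Vullikanti \cite{PV12} approximate $|OPT|$ in the plane in polylogarithmic time, using carrier sensing and known link lengths. Closest to our work, Halld\'orsson and Mitra \cite{HM12} run a distributed form of Kesselheim's selection rule on a sparse set of tree links in the plane. There, nodes know their positions, and receivers transmit as well. Power control dynamics \cite{FM93,DHK11} find suitable powers once a feasible set has been chosen.

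We show that success and failure alone suffice for a constant approximation to $|OPT_P|$, and we determine the worst-case number of rounds up to logarithmic factors. We also remove the square from the convergence time of \cite{AM11} for uniform power.

The algorithm follows the outline of \cite{K11,K12}: admit links greedily from short to long, and treat links dominated by noise separately. Two obstacles arise. First, a link must be refused if its \emph{sender} would harm links already admitted, and it cannot observe this. We let the admitted links measure the harm and echo it back, in the spirit of channel probing \cite{BCM95}. Second, lengths are unknown. Links estimate them against the noise or, if there is too little noise, against a few distant senders. Some estimates are then badly wrong. However, all of them are consistent with one rescaling of the metric, and this is enough for feasibility.

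\section{Communication Model and Results}
There are $n\ge2$ links. Link $v$ has a sender $s_v$ and a receiver $r_v$, and these $2n$ points are distinct points of a metric space. Put $d_{uv}=d(s_u,r_v)$ and $\ell_v=d_{vv}$, and let $\Delta=\ell_{\max}/\ell_{\min}$. The path-loss exponent $\alpha>0$ and the threshold $\beta\ge1$ are constants, and $N\ge0$ is the noise. Define
\[
A_{uv}=(\ell_v/d_{uv})^\alpha\quad(u\ne v),\qquad A_{vv}=0,\qquad
\bar A_{uv}=\min\{1,A_{uv}\},\qquad N_v=N\ell_v^\alpha .
\]
In each round, every sender chooses a power $P_v\in[0,1]$. Link $v$ \emph{succeeds} if $P_v>0$ and
\begin{equation}\label{eq:sinr}
P_v\ge\beta\Big(N_v+\sum_uP_uA_{uv}\Big).
\end{equation}
A set is \emph{feasible} under given powers if all its links succeed when the other links are silent. Thus $OPT$ is a largest set feasible with all powers $1$, and $OPT_P$ is a largest set feasible under some powers. We assume these are nonempty. We often use the fact that if a sum of terms $A_{uv}$ is at least $\theta$, where $\theta\le1$, then so is the corresponding sum of the $\bar A_{uv}$. Logarithms are to base $2$.

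\subsection{A note about the model}
As in \cite{D10,AM11}, a sender that transmits learns whether it succeeded, and nothing else is ever observed. Unlike those papers, we do not assume that signals exceed the noise by a margin. On the other hand, we prescribe a particular algorithm, and we assume that all senders start together and know $\alpha$ and $\beta$.

Let $\Lambda=1/(N\ell_{\min}^\alpha)\in(0,\infty]$ be the largest signal-to-noise ratio. Let $\Gamma$ be the diameter of the $2n$ points divided by $\ell_{\min}$. The senders are given one integer $\lambda$ with
\begin{equation}\label{eq:lambda}
\lambda\ge\log n,\qquad \lambda\ge\log\min\{\Lambda,\Gamma\}.
\end{equation}
They know nothing else about the instance. Corollary~\ref{cor:noinput} dispenses with $\lambda$ too.

\subsection{Results}
We measure performance as in \cite{AM11}. The \emph{throughput} at time $t$ is the average number of successes per round in the first $t$ rounds.

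\begin{theorem}\label{thm:main}
There are a distributed algorithm and a constant $C_1$ such that, for each $t\ge t_0$, the throughput at time $t$ is $\Omega(|OPT_P|)$ with probability at least $1-1/n$. Here
\[
t_0=\begin{cases}
O\big(\lambda^7\, n/|OPT_P|\big)&\text{if }\Lambda\le2^\lambda\text{ or }|OPT|\ge C_1,\\
O\big(\lambda^7\,(n/|OPT_P|)^2\big)&\text{otherwise.}
\end{cases}
\]
All constants depend only on $\alpha$ and $\beta$.
\end{theorem}

\begin{corollary}\label{cor:noinput}
For every fixed $\delta>0$, the same throughput is achievable without giving $\lambda$ to the senders. The two bounds on $t_0$ become $O((n/|OPT_P|)^{1+\delta})+\lambda^{O(1)}$ and $O((n/|OPT_P|)^{2+\delta})+\lambda^{O(1)}$.
\end{corollary}

One component of the algorithm is a faster learning rule for uniform power.

\begin{theorem}\label{thm:uniform}
Given only an integer $\lambda\ge\log n$, there is a distributed algorithm using powers $0$ and $1$ whose throughput at each time $t\ge t_0=O(\lambda n/|OPT|)$ is $\Omega(|OPT|)$ with probability at least $1-1/n$.
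\end{theorem}

The next two theorems show that neither exponent in Theorem~\ref{thm:main} can be lowered. They hold even if senders have identifiers and shared randomness. In both, $\lambda=O(\log n)$ satisfies \eqref{eq:lambda}.

\begin{theorem}\label{thm:low1}
For every algorithm, all $1\le k<n$ and every $t$, there is an instance with $\Delta=1$, $\Lambda=\beta k$ and $k\le|OPT|\le|OPT_P|\le k+2$ on which the expected throughput at time $t$ is at most $2+3k^2t/n$.
\end{theorem}

\begin{theorem}\label{thm:low2}
For every $k$ there is $c_k>0$ with the following property. For every algorithm and all large $n$, there is an instance with $N=0$, $\Gamma\le1/c_k$, $|OPT|\le3$ and $k\le|OPT_P|\le k+3$ on which, with probability at least $1/2$, none of the first $c_kn^2/\log n$ rounds has more than three successes.
\end{theorem}

\section{Learning with uniform power}
For $v\in OPT$ let $c_v=\beta/(1-\beta N_v)\in[1,\infty]$. The affectance of $u$ on $v$ is $a_u(v)=\min\{1,c_vA_{uv}\}\ge\bar A_{uv}$, with $a_v(v)=0$. The following lemma is due to \cite{AM11}. We include a proof, which needs no assumption on the noise.

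\begin{lemma}\label{lem:U}
There is $U\subseteq OPT$ with $|U|\ge|OPT|/2$ such that $\sum_{v\in U}a_u(v)\le c:=1+2\cdot3^\alpha$ for every link $u$.
\end{lemma}
\begin{proof}
The total affectance within $OPT$ is at most $|OPT|$. Hence the set $U$ of those $w\in OPT$ with $\sum_{v\in OPT}a_w(v)\le2$ is large enough. Given $u$, choose $w\in U$ with $s_w$ nearest to $s_u$. For $v\in U\setminus\{w\}$ we have $d_{wv}\le d(s_v,s_u)+d_{uv}\le\ell_v+2d_{uv}$. Thus $\bar A_{uv}\le3^\alpha A_{wv}$, and $a_u(v)\le3^\alpha a_w(v)$ because $c_v\ge1$. Now sum over $v$.
\end{proof}

The algorithm runs in epochs $K=2,4,8,\dots$, of $M=32K(\lambda+\log K)$ rounds each. In an epoch, each sender keeps a counter $h\in\{1,\dots,K\}$, initially $1$, and transmits with probability $h/K$. A success replaces $h$ by $\min\{K,h+1\}$. A failure replaces it by $\max\{1,h-1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
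Consider an epoch with $K\ge80cn/|OPT|$. A round is \emph{blocked} for $v$ if a transmission by $v$ would fail in it. Let $b_v$ count the blocked rounds so far, and let $f_v$ count the unblocked rounds in which $v$ had $h<K$.

Condition on the past and on the other senders' choices in a round. If the round is unblocked and $h<K$, then $1/h$ is multiplied in expectation by $1-\frac{h}{K(h+1)}\le1-\frac1{2K}$. If it is blocked and $h>1$, the factor is $1+\frac{h}{K(h-1)}\le1+\frac2K$. Otherwise $h$ does not change. So
\[
h^{-1}\exp\big((f_v/2-2b_v)/K\big)
\]
is a supermartingale starting at $1$. By Markov's inequality and a union bound, with probability at least $1-1/(8n)$ every link ends the epoch with
\[
f_v\le4b_v+2K\ln(8n^2K)\le4b_v+M/4 .
\]
Every unblocked round with $h=K$ is a success. Hence $v$ succeeds at least $M-b_v-f_v\ge3M/4-5b_v$ times.

Let $Q$ and $X$ be the total numbers of transmissions and successes in the epoch. Let $Y$ be the number of transmissions made with $h=1$. A counter cannot fall more often than it rises, so $Q\le2X+Y$. The variable $Y$ is dominated by a binomial variable of mean $nM/K$, so $Y\le2nM/K$ with probability at least $1-1/(8n)$. In a round blocked for $v\in U$, the affectance on $v$ is at least $1$. Lemma~\ref{lem:U} therefore gives $\sum_{v\in U}b_v\le cQ$. Altogether,
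\[
X\ge\tfrac38M|OPT|-5c(2X+2nM/K),\qquad\text{so}\qquad(1+10c)X\ge\tfrac14M|OPT| .
\]
The first such epoch ends after $O(\lambda n/|OPT|)$ rounds. At any later time, the last completed epoch is of this kind and occupies a constant fraction of all rounds so far.
\end{proof}

\section{Derivation of the main result}
We begin with two facts about $OPT_P$. The first is a form of Kesselheim's characterization of feasible sets \cite{K12}. Write $d(x,v)=\min\{d(x,s_v),d(x,r_v)\}$.

\begin{lemma}\label{lem:V}
There is $V\subseteq OPT_P$ with $|V|\ge|OPT_P|/2$ such that, for every point $x$ and every $\ell>0$,
\[
\sum_{v\in V:\ \ell_v\ge\ell}\min\{1,(\ell/d(x,v))^\alpha\}=O(1).
\]
\end{lemma}
\begin{proof}
Let $P$ make $OPT_P$ feasible. Since $2\sqrt{A_{uv}A_{vu}}\le\frac{P_u}{P_v}A_{uv}+\frac{P_v}{P_u}A_{vu}$, condition \eqref{eq:sinr} gives $\sum_{u,v\in OPT_P}\sqrt{A_{uv}A_{vu}}\le|OPT_P|$. Let $V$ consist of those $u\in OPT_P$ for which the sum over $v$ is at most $2$.

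Among the links of $V$ of length at least $\ell$, let $u$ be nearest to $x$ and let $v$ be any other. Some endpoint of $u$ is within $\delta=2d(x,v)$ of some endpoint of $v$. So one of $d_{uv},d_{vu}$ is at most $\delta+\min\{\ell_u,\ell_v\}$, and the other is at most $\delta+\ell_u+\ell_v$. Hence
\[
\frac{d_{uv}d_{vu}}{\ell_u\ell_v}\le(2+\delta/\ell)^2\le\big(4\max\{1,d(x,v)/\ell\}\big)^2 .
\]
The term of $v$ is thus at most $4^\alpha\sqrt{A_{uv}A_{vu}}$, and the sum is at most $1+2\cdot4^\alpha$.
\end{proof}

\begin{lemma}\label{lem:weak}
For $0<\eps\le1$, at most $4|OPT|/\eps$ links of $OPT_P$ have $N_v>\eps$.
\end{lemma}
\begin{proof}
Let $W$ be the set of these links. Each uses power more than $\eps$, so $\beta\eps\sum_{u\in W}A_{uv}\le1-\beta N_v$ for $v\in W$. Let each transmit at power $1$ independently with probability $\eps/2$. By Markov's inequality, a transmitting link succeeds with probability at least $1/2$. Thus $|OPT|\ge\eps|W|/4$.
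\end{proof}

\subsection{The algorithm}
We fix a small constant $\tau$, then a much smaller constant $\eps$, and then a large constant $C_0$. In this subsection and in Sections~\ref{sec:cal}--\ref{sec:sel}, hidden constants do not depend on these three. Put
\[
H=\lceil(2\alpha+1)\lambda+\log(1/\eps)\rceil,\qquad\sigma=2^{-\alpha\lambda}.
\]
Call the instance \emph{noisy} if $\Lambda\le2^H$, and \emph{quiet} otherwise. A quiet instance has $\Gamma\le2^\lambda$ by \eqref{eq:lambda}, and therefore
\begin{equation}\label{eq:quiet}
A_{uv}\ge\sigma\quad(u\ne v),\qquad N_v\le\eps\sigma,\qquad2^{-H}\le\eps\sigma .
\end{equation}
In either case, a link that can succeed at all has $\ell_v\le2^{H/\alpha}\ell_{\min}$. Applying Lemma~\ref{lem:V} to each of the $O(H)$ dyadic length classes gives
\begin{equation}\label{eq:out}
\sum_{v\in V}\bar A_{uv}=O(H)\quad\text{for every link }u .
\end{equation}

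\emph{Listening.} Suppose a set $Z$ transmits at power $1$ for $H+1$ rounds. A disjoint set $G$ \emph{listens} by using the common powers $1,\frac12,\dots,2^{-H}$ in these rounds. The \emph{reading} $m_v$ of $v\in G$ is the least power at which $v$ succeeded, or $1$ if it never did. Call $v$ \emph{clear} if $\sum_{u\in G}A_{uv}\le1/(2\beta)$. With $I_v=N_v+\sum_{z\in Z}A_{zv}$, condition \eqref{eq:sinr} gives
\begin{equation}\label{eq:read}
m_v\ge\min\{1,I_v\}\quad\text{always},\qquad
m_v\le\max\{2^{-H},4\beta I_v\}\quad\text{if $v$ is clear}.
\end{equation}

A \emph{run} has an integer parameter $T$ and one of three modes. It consists of five steps whose lengths are fixed in advance. Links are silent unless told to transmit.

\smallskip\noindent\textbf{Step 1: registration.} Each link joins one of $T$ groups uniformly at random. Let $g(v)$ be the group of $v$. Each group in turn gets $20\lambda$ rounds, in each of which every member uses power $\tau$ or $1$ according to a fair coin. A link that always succeeds is \emph{registered}. The others leave the run.

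\smallskip\noindent\textbf{Step 2: calibration.} To \emph{test} a set $B$, its links transmit at power $1$ while the registered links outside $B$ listen, one group at a time. Members of $B$ take the reading $1$. Each registered link computes a number $\pi_v$, as follows.

\emph{Mode I.} Test the empty set, and let $\pi_v$ be the reading.

The other modes are meant for quiet instances. There, by \eqref{eq:quiet} and \eqref{eq:read}, a clear link has reading at least $\sigma$ exactly when $B\ne\emptyset$. A test can thus broadcast one bit. Tests can also \emph{elect} one link from a set of candidates. Each candidate draws $2\lambda+6$ random bits. For each position in turn, the set of remaining candidates with a $1$ is tested, and those with a $0$ withdraw if it is nonempty. Both modes use $(\lambda+2)T$ \emph{random sets}: for each $i=1,\dots,\lambda+2$ there are $T$ sets, and every registered link joins each of them independently with probability $2^{-i}$.

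\emph{Mode II.} Elect a registered link $w$. Let $\mathcal B$ consist of $\{w\}$ and all the random sets.

\emph{Mode III.} Elect a registered link $w'$ and test $\{w'\}$. Elect $w$ among the links whose reading was at most $2^{-\alpha}$. Then $w$ alone listens to each random set, taking the reading $1$ if it is a member. It broadcasts the index of a nonempty random set $B^*$ of least reading. Let $\mathcal B=\{\{w'\},\{w\},B^*\}$.

In modes II and III, every set of $\mathcal B$ is then tested, and $\pi_v$ is the least reading of $v$ for a nonempty set. (If a rule cannot be applied because something went wrong, any default may be used.)

\smallskip\noindent\textbf{Step 3: admission.} For each power of two $p\in[2^{-H},\tau]$ and each group, the registered links of that group with $\pi_v=p$ form a \emph{batch}. Start with $S=\emptyset$ and process the batches $F$ in order of increasing $p$. Each link of $S$ joins one of $H^2$ parts, afresh and uniformly at random. The parts listen in turn while $F$ transmits, so that each $u\in S$ gets a reading $m_u$. In one further \emph{echo} round, each $u\in S$ uses power $\max\{m_u,\pi_u/p\}$ and each link of $F$ uses power $\tau$. The links of $F$ that succeed in this round join $S$.

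\smallskip\noindent\textbf{Step 4: pruning.} Each batch gets one round. Its links in $S$ use power $1/8$, and the links of $S$ from later batches use power $1$. The links that succeed in their own batch's round form $S'$.

\smallskip\noindent\textbf{Step 5: transmission.} This step is as long as Steps 1--4 together. Every link of $S'$ transmits in every round. It starts at power $2^{-H}$ and doubles its power after each failure, up to $1$.

\smallskip
Say that mode I \emph{suits} noisy instances, mode II suits quiet instances, and mode III suits quiet instances with $|OPT|\ge C_1$. Our main technical lemma is the following.

\begin{lemma}\label{lem:main}
Suppose that $|OPT_P|\ge C_0|OPT|$, that $T\ge C_0H^2n/|OPT_P|$, and that the mode suits the instance. Then the expected average number of successes per round of the run is $\Omega(\eps|OPT_P|)$.
\end{lemma}

Before proving it, we derive the main theorem.

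\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:noinput}]
In this proof, hidden constants may depend on $\tau$, $\eps$ and $C_0$. Interleave four threads: the algorithm of Theorem~\ref{thm:uniform}, and one thread for each mode. If $|OPT_P|<C_0|OPT|$, the first thread already gives the claim, so assume otherwise.

The thread of a mode has epochs $T=2,4,8,\dots$, each consisting of $C_2\lambda$ independent runs. No round has more than $|OPT_P|$ successes. So for a large constant $C_2$, Hoeffding's inequality shows that an epoch to which Lemma~\ref{lem:main} applies averages $\Omega(|OPT_P|)$ successes with probability at least $1-1/n$. A run takes $O(T\lambda^4+T\lambda\log T)$ rounds in modes I and III, and $O(T\lambda^4+T^2\lambda^2)$ in mode II. The first sufficiently large $T$ is $O(\lambda^2n/|OPT_P|)$. Epoch lengths grow geometrically with bounded ratio, so the last completed epoch always occupies a constant fraction of the time. Since $\Lambda\le2^\lambda$ implies that the instance is noisy, the theorem follows.

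For the corollary, use $\lceil T^\eta\rceil$ in place of $\lambda$ in epoch $T$, and $\lceil K^\eta\rceil$ in epoch $K$, for a small $\eta=\eta(\delta)$. All requirements hold once the epoch parameter exceeds a constant times $(n/|OPT_P|)^{1/(1-2\eta)}+\lambda^{1/\eta}$. An instance may now change from quiet to noisy as $T$ grows. But mode I has the shortest epochs, so when this has happened in the last completed epoch of another mode, it has also happened in that of mode I.
\end{proof}

For the rest of the section we assume the hypotheses of Lemma~\ref{lem:main}.

\subsection{Calibration}\label{sec:cal}

\begin{lemma}\label{lem:cal}
With probability at least $1/2$, all of the following hold after Step 2.
\begin{enumerate}
\item[(a)] Every registered link $v$ has $\sum_{u\in g(v)}A_{uv}\le2\tau$.
\item[(b)] There are $D>0$ and a function $\rho$, either $\rho\equiv D$ or $\rho(x)=D+d(x,o)$ for a point $o$, such that every registered link $v$ has
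\[
\pi_v=\Theta\big(\min\{1,(\ell_v/\rho(r_v))^\alpha\}\big),\qquad\pi_v\ge\min\{1,N_v\}.
\]
\item[(c)] Call a registered link \emph{inner} if $\rho(s_v)\le2D$, and \emph{outer} otherwise. At most $32n/T$ links are outer.
\item[(d)] At least half the links of $V$ are \emph{good}, meaning that they are inner and satisfy $(\ell_v/\rho(r_v))^\alpha\le\eps$ and $\sum_{u\in g(v)}A_{uv}\le\eps/H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\sum_{u\in g(v)}A_{uv}$ the \emph{load} of $v$. In a round of its group, with probability at least $1/4$, link $v$ uses power $\tau$ while links carrying at least half its load use power $1$. If the load exceeds $2\tau$, then $v$ fails in such a round. So (a) is violated with probability at most $n(3/4)^{20\lambda}\le2^{-7}$. Under (a), all listeners in Step 2 are clear. Conversely, a link with $N_v\le\eps$ and load at most $\eps$ always registers.

By \eqref{eq:out} and Markov's inequality, the expected number of links of $V$ with load above $\eps/H$ is $O(H^2n/(\eps T))=O(|V|/(\eps C_0))$. With probability at least $0.9$ there are at most $|V|/4$ of them. Assume so.

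\emph{Mode I.} Here $N_v\ge2^{-H}$, so \eqref{eq:read} gives (b) with $\rho\equiv N^{-1/\alpha}$. No link is outer. By Lemma~\ref{lem:weak}, at most $4|OPT_P|/(\eps C_0)\le|V|/4$ links of $V$ have $N_v>\eps$. This gives (d).

\emph{Modes II and III.} Now $N_v\le\eps$ for all $v$, so the number $n'$ of registered links is at least $3|V|/4\ge2$. An election with at least one candidate has a unique winner with probability at least $1-2^{-7}$.

We check that the second election of mode III has a candidate. Let each link of $V$ transmit at power $1$ with probability a small constant times $1/H$. By \eqref{eq:out} and Markov's inequality, $\Omega(|V|/H)$ links succeed in expectation. Hence $|OPT_P|=O(H|OPT|)$. By Lemma~\ref{lem:U}, the expected number of links of $U$ with load above $\eps$ is then $O(n/(\eps T))=O(|U|/(\eps C_0))$. So with probability at least $0.9$, half of $U$ registers. For large $C_1$, Lemma~\ref{lem:U} now gives a registered $v\ne w'$ with $A_{w'v}\le2^{-\alpha}/(8\beta)$. By \eqref{eq:quiet} and \eqref{eq:read}, this link is a candidate.

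Let $o=s_w$ and $j=\lceil32n'/T\rceil<n'$. One of the sampling probabilities lies in $(\frac1{4n'},\frac1{2n'}]$. A random set with that probability equals any given singleton with probability at least $1/(8n')$. So with probability at least $1-e^{-4}$, some random set is $\{z\}$, where $s_z$ is one of the $j$ registered senders farthest from $o$. The failure probabilities so far sum to less than $1/2$, and the rest of the argument is deterministic.

For nonempty $B$ put $\psi_B(x)=(\sum_{u\in B}d(s_u,x)^{-\alpha})^{-1/\alpha}$, with value $0$ at the senders of $B$. Since $d(s_u,x)\ge\psi_B(x)$ for $u\in B$, moving from $x$ to $y$ multiplies each of these distances by at most $1+d(x,y)/\psi_B(x)$. Hence $\psi_B$ is $1$-Lipschitz, and so is $\psi=\max_{\emptyset\ne B\in\mathcal B}\psi_B$. Also $\psi(x)\ge d(x,o)$, since $\{w\}\in\mathcal B$. These two properties imply
\[
\tfrac13\big(\psi(o)+d(x,o)\big)\le\psi(x)\le\psi(o)+d(x,o).
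\]
By \eqref{eq:quiet} and \eqref{eq:read}, the reading of $v$ for a nonempty $B$ satisfies
\begin{equation}\label{eq:beacon}
\min\{1,(\ell_v/\psi_B(r_v))^\alpha\}\le m_v\le8\beta(\ell_v/\psi_B(r_v))^\alpha .
\end{equation}
This includes the case $v\in B$, where $\psi_B(r_v)\le\ell_v$. Put $D=3(8\beta)^{1/\alpha}\psi(o)$ and $\rho(x)=D+d(x,o)$.

We claim that $d(s_z,o)\le D$. In mode II this holds because $\{z\}\in\mathcal B$. In mode III, the choice of $w$ gives $d_{w'w}\ge2\ell_w$. So $\psi(o)\ge d(s_{w'},o)\ge\ell_w$, and $\psi(r_w)\le2\psi(o)$. The reading of $w$ for $B^*$ is at most its reading for $\{z\}$, so \eqref{eq:beacon} gives $d_{zw}\le(8\beta)^{1/\alpha}\max\{\ell_w,\psi(r_w)\}$. Thus $d(s_z,o)\le d_{zw}+\ell_w\le D$, as claimed.

It follows that $D>0$, and (b) follows from \eqref{eq:read} and \eqref{eq:beacon}. At most $j-1\le32n/T$ links are outer, which is (c). An inner link with $(\ell_v/\rho(r_v))^\alpha>\eps$ has $\ell_v>\eps^{1/\alpha}D$ and $d(o,v)\le D$. By Lemma~\ref{lem:V}, $V$ contains $O(1/\eps)$ such links. For large $C_0$ we have $32n/T+O(1/\eps)\le|V|/4$, which gives (d).
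\end{proof}

From now on, fix an outcome of Steps 1 and 2 satisfying (a)--(d). A link $v$ in a batch has $\pi_v\le\tau$. Since $\tau$ is small, (b) gives
\begin{equation}\label{eq:pi}
N_v\le\pi_v=\Theta\big((\ell_v/\rho(r_v))^\alpha\big),\qquad\ell_v\le\rho(r_v)/2 .
\end{equation}
If $v$ is also inner, then $D\le\rho(r_v)\le4D$, and so
\begin{equation}\label{eq:inner}
\pi_v=\Theta\big((\ell_v/D)^\alpha\big).
\end{equation}
Order $S$ by batches, breaking ties arbitrarily, and write $u\prec v$ if $u$ comes first. Every $v\in S$ satisfies
\begin{equation}\label{eq:tests}
\sum_{u\prec v}\frac{\pi_u}{\pi_v}A_{uv}\le3\tau,\qquad\sum_{u\prec v}\bar A_{vu}A_{uv}\le3\tau .
\end{equation}
Indeed, the batch of $v$ contributes at most $2\tau$ by (a). Earlier batches contribute at most $\tau$, because $v$ succeeded in its echo round and $m_u\ge\bar A_{vu}$ by \eqref{eq:read}.

\subsection{Feasibility}
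The next lemma covers the outer links too, although their length estimates may be poor. The rescaling in its proof is a known device for quasi-metric kernels; see \cite{FNV14}.

\begin{lemma}\label{lem:paths}
For every $v\in S$, we have $\sum_{u\prec v}A_{vu}A_{uv}\le3\tau$ and $\sum_{u\prec v,\ u\text{ inner}}A_{vu}=O(\tau)$. For distinct $z,v\in S$,
\[
\sum_{u\prec z,\ u\prec v}A_{zu}A_{uv}=O(\tau)A_{zv}.
\]
\end{lemma}
\begin{proof}
Put $q(x,y)=\big(d(x,y)/(\rho(x)\rho(y))\big)^\alpha$. We claim that
\begin{equation}\label{eq:quasi}
q(x_0,x_3)=O\big(q(x_0,x_1)+q(x_1,x_2)+q(x_2,x_3)\big).
\end{equation}
This is clear for constant $\rho$. Otherwise take three points, labelled so that $\rho(x_0)\le\rho(x_2)$. From $\rho(x_1)\le\rho(x_0)+d(x_0,x_1)$ and $d(x_0,x_2)\le2\rho(x_2)$ we get
\[
d(x_0,x_2)\rho(x_1)\le3d(x_0,x_1)\rho(x_2)+d(x_1,x_2)\rho(x_0).
\]
So $q^{1/\alpha}$ satisfies the triangle inequality up to a factor $3$, and \eqref{eq:quasi} follows.

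For distinct $u,v\in S$ define
\[
X_{uv}=\frac{q(s_u,r_u)}{q(s_u,r_v)},\qquad
Y_{uv}=\frac{q(s_u,r_u)}{q(s_v,r_u)}=A_{vu}\Big(\frac{\rho(s_v)}{\rho(s_u)}\Big)^\alpha .
\]
By \eqref{eq:pi}, $X_{uv}=\Theta(A_{uv}\pi_u/\pi_v)$, so $\sum_{u\prec v}X_{uv}=O(\tau)$. Let $u\prec v$. Applying \eqref{eq:quasi} to $s_u,r_u,s_v,r_v$ gives
\begin{equation}\label{eq:one}
1=O\big(X_{uv}+X_{uv}/Y_{uv}+Y_{vu}\big).
\end{equation}
Suppose $A_{vu}\ge1$. Then $A_{uv}\le3\tau$ by \eqref{eq:tests}. Both senders lie within $\ell_u\le\rho(r_u)/2$ of $r_u$, so $\rho(s_v)/\rho(s_u)\in[\frac13,3]$. The right side of \eqref{eq:one} is then $O(\tau)$, a contradiction. Hence $\bar A_{vu}=A_{vu}$, and \eqref{eq:tests} gives the first assertion.

Multiply \eqref{eq:one} by $Y_{uv}$, and use $X_{uv}=O(\tau)$ and $Y_{uv}Y_{vu}=A_{vu}A_{uv}$. We get $Y_{uv}=O(X_{uv}+A_{vu}A_{uv})$, and so $\sum_{u\prec v}Y_{uv}=O(\tau)$. For inner $u$ we have $A_{vu}\le2^\alpha Y_{uv}$, which gives the second assertion.

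Finally, applying \eqref{eq:quasi} to $s_z,r_u,s_u,r_v$ gives
\[
\frac{A_{zu}A_{uv}}{A_{zv}}=\frac{q(s_u,r_u)\,q(s_z,r_v)}{q(s_z,r_u)\,q(s_u,r_v)}
=O\big(X_{uv}+X_{uv}Y_{uz}+Y_{uz}\big).
\]
Summing over $u$ completes the proof.
\end{proof}

The powers in the next proof are those of \cite{K11}. They serve only as a certificate; no link computes them.

\begin{lemma}\label{lem:feas}
We have $|S'|\ge|S|/2-32n/T$, and each link of $S'$ fails at most $H$ times in Step 5.
\end{lemma}
\begin{proof}
By (a) and $N_v\le\tau$, a link $v\in S\setminus S'$ has $\sum_{z\succ v}A_{zv}\ge1/(8\beta)-2\tau\ge1/(16\beta)$. By Lemma~\ref{lem:paths}, these sums total $O(\tau|S|)$ over the inner links $v\in S$. So at most $|S|/2$ inner links are pruned, which proves the first claim.

From here on, sums range over $S'$. Define powers from the last link to the first: $P_v$ is the power of two in $[2\beta J_v,4\beta J_v)$, where
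\[
J_v=\pi_v+\sum_{z\succ v}P_zA_{zv}.
\]
Since $v$ survived pruning, $\sum_{z\succ v}A_{zv}\le1/(8\beta)+2\tau$. By induction, $2^{-H}\le P_v\le\frac12+12\beta\tau\le1$. Let $J'_v=\sum_{u\prec v}P_uA_{uv}$. By \eqref{eq:tests} and Lemma~\ref{lem:paths},
\begin{align*}
J'_v&\le4\beta\sum_{u\prec v}\pi_uA_{uv}+4\beta\sum_zP_z\sum_{u\prec z,\ u\prec v}A_{zu}A_{uv}\\
&=O(\tau)\Big(\pi_v+P_v+\sum_{z\ne v}P_zA_{zv}\Big)=O(\tau)(J_v+J'_v).
\end{align*}
Hence $J'_v\le J_v$, and $N_v+\sum_uP_uA_{uv}\le2J_v\le P_v/\beta$. So $S'$ is feasible under $P$.

In Step 5, as long as no link $u$ is above $P_u$, a link $v$ that has reached $P_v$ succeeds and stays there. Thus no link ever exceeds its power in $P$, and each fails at most $H$ times.
\end{proof}

\subsection{The number of admitted links}\label{sec:sel}

\begin{lemma}\label{lem:sparse}
For every link $z$, we have $\sum_{u\in S,\ u\text{ inner}}\bar A_{zu}=O(H)$.
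\end{lemma}
\begin{proof}
Put $R_u=\max\{\ell_u,d_{zu}\}$, so that $\bar A_{zu}\le(\ell_u/R_u)^\alpha$. The links with $R_u>(n2^H)^{1/\alpha}\ell_{\min}$ contribute at most $1$ in total. The others fall into $O(H)$ classes of the form $R/2<R_u\le R$. Let $v$ be the last link of a class. Every other link $u$ of the class has $d_{uv}\le\ell_u+d_{zu}+d_{zv}\le3R$. By \eqref{eq:inner}, $(\ell_u/R_u)^\alpha=O(A_{uv}\pi_u/\pi_v)$. So the class contributes $O(1)$ by \eqref{eq:tests}.
\end{proof}

\begin{lemma}\label{lem:size}
$\Ex|S|=\Omega(\eps|OPT_P|)$, where the expectation is over the random parts in Step 3.
\end{lemma}
\begin{proof}
A good link $v$ has $N_v\le\pi_v=O(\eps)$, so it lies in some batch $F$. Let $S_v$ be the set admitted before $F$. Call $u\in S_v$ \emph{loud} for $v$ if it is outer, or if it is not clear when it listens to $F$. Put
\[
\omega_{uv}=\min\Big\{1,\Big(\frac{\ell_u}{\min\{d_{uv},d_{vu}\}}\Big)^\alpha\Big\},\qquad
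W_v=\sum_{u\in S_v\text{ inner}}\omega_{uv},\qquad
L_v=\sum_{u\text{ loud for }v}\bar A_{uv}.
\]
We claim that $v$ is admitted if $W_v\le\eps$ and $L_v\le\eps$.

Suppose both hold, and let $u\in S_v$ not be loud. By \eqref{eq:read} and \eqref{eq:pi}, its echo power is $O(\pi_u/\pi_v+\sum_{z\in F}\bar A_{zu})$. We bound the effect of each term on $v$. First, $A_{uv}\pi_u/\pi_v=O(\omega_{uv})$ by \eqref{eq:inner}, since $\omega_{uv}<1$. Second, $\ell_v\le d_{vu}+\ell_u+d_{uv}\le3\max\{d_{uv},d_{vu}\}$, so $\bar A_{vu}A_{uv}\le3^\alpha\omega_{uv}$. Third, let $z\in F\setminus\{v\}$ and $R=\max\{\ell_u,d_{zu}\}$. Then $d_{zv}\le3\max\{R,d_{uv}\}$, so
\[
\bar A_{zu}A_{uv}=\Big(\frac{\ell_u\ell_v}{R\,d_{uv}}\Big)^\alpha\le3^\alpha A_{zv}\big(\omega_{uv}+\bar A_{zu}\big).
\]
By Lemma~\ref{lem:sparse} and (d), the links of $S_v$ that are not loud contribute
\[
O\Big(W_v+(W_v+H)\sum_{z\in F}A_{zv}\Big)=O(\eps)
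\]
to the sum in \eqref{eq:sinr}. The loud links, the noise and the rest of $F$ also contribute $O(\eps)$. As $\eps$ is much smaller than $\tau$, link $v$ succeeds. This proves the claim, and hence
\begin{equation}\label{eq:count}
|V|/2\le|S|+\frac1\eps\sum_{v\text{ good}}(W_v+L_v).
\end{equation}

If $u\in S_v$ is inner, then $\pi_u\le\pi_v$, so $\ell_v=\Omega(\ell_u)$ by \eqref{eq:inner}. Apply Lemma~\ref{lem:V} with $\ell=\Theta(\ell_u)$, once with $x=s_u$ and once with $x=r_u$. It shows that each $u$ contributes $O(1)$ to $\sum_vW_v$. Thus $\sum_vW_v=O(|S|)$.

By (c) and \eqref{eq:out}, the outer links contribute $O(Hn/T)$ to $\sum_vL_v$. Given $S_v$, Markov's inequality shows that an inner $u\in S_v$ is loud with probability at most $2\beta H^{-2}\sum_{z\in S_v}\bar A_{zu}$. Since $S_v\subseteq S$, the expected contribution of the inner links is at most
\[
\frac{2\beta}{H^2}\,\Ex\sum_{z\in S}\ \sum_{u\in S\text{ inner}}\bar A_{zu}\sum_{v\in V}\bar A_{uv}=O(\Ex|S|),
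\]
by \eqref{eq:out} and Lemma~\ref{lem:sparse}. Now \eqref{eq:count} gives $\eps|OPT_P|=O(\Ex|S|+Hn/T)$. Since $Hn/T\le|OPT_P|/C_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
With probability at least $1/2$, the conclusions of Lemma~\ref{lem:cal} hold. In that case Lemmas~\ref{lem:feas} and~\ref{lem:size} give $\Ex|S'|=\Omega(\eps|OPT_P|)$. Step 5 is half of the run and has at least $2H$ rounds. Each link of $S'$ succeeds in at least half of them.
\end{proof}

\section{Lower bounds}
In both proofs we fix the algorithm's random bits and draw the instance at random. Averaging then gives one instance that is bad for the randomized algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:low1}]
Choose $k$ \emph{special} links uniformly at random, and call the rest \emph{ordinary}. The endpoints of all ordinary links form one cluster, and each special link forms a cluster of its own. Distances are $1$ within a cluster and $(\beta k)^{1/\alpha}$ between clusters. Let $N=1/(\beta k)$. The special links are feasible at power $1$, and at most two ordinary links can succeed together. Moreover, a link fails whenever $k+1$ other ordinary links use at least its power.

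Each sender has a fixed sequence of powers that it follows until its first success. In each round, mark the $2k+1$ unmarked senders whose sequences prescribe the largest powers, or all of them if fewer remain. Break ties by index. The marking does not depend on the instance. By induction, no unmarked link ever succeeds: the newly marked senders are still following their sequences, and at least $k+1$ of them are ordinary. In expectation, at most $k(2k+1)t/n\le3k^2t/n$ special links are marked by round $t$.
\end{proof}

The second proof hides a chain of links that can be recognized only by probing one of them with another. The divergence calculation is of the kind used for adaptive sensing \cite{ACD13}.

\begin{proof}[Proof of Theorem~\ref{thm:low2}]
Fix $M\ge2$ with $\sum_{j\ge1}M^{-\alpha j/2}\le1/(4\beta)$. Choose distinct links $v_1,\dots,v_k$ uniformly at random, and call the rest ordinary. Give both endpoints of $v_i$ the \emph{height} $M^i$. Give ordinary senders height $1$ and ordinary receivers height $M^k$. Let the distance between two distinct points be the larger of their heights. The resulting matrix $A^0$ has all off-diagonal entries equal to $1$, except that
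\[
A^0_{v_iv_j}=M^{-\alpha(i-j)}\qquad(i>j).
\]
With powers $P_{v_i}=M^{\alpha(i-k)/2}$ we have $P_{v_i}A^0_{v_iv_j}/P_{v_j}=M^{-\alpha|i-j|/2}$ for $i\ne j$. So the chain is feasible, with a factor $2$ to spare.

Every triangle inequality on distinct points has slack at least $1$. Hence there is $\zeta=\zeta(k)\in(0,\frac12]$ with the following property. If $|\xi_{uv}|\le\zeta$ for all $u\ne v$, then $A=A^0+\xi$ is realized by moving each $d_{uv}$, $u\neq v$, by less than $1/3$, and the chain remains feasible. The new distances still form a metric. Take the $\xi_{uv}$ to be independent centered Gaussians of variance $\nu=\zeta^2/(6\ln n)$. The event $E$ that all $|\xi_{uv}|\le\zeta$ has probability at least $1-2/n$.

On $E$, every off-diagonal entry of $A$ that was $1$ in $A^0$ is at least $1/2$. So a link fails if three other ordinary links use at least its power. Thus $|OPT_P|\le k+3$, and in any round only the $k+3$ links of largest power can succeed. Among any four links, one receives entries at least $1/2$ from the other three, so $|OPT|\le3$. Also $\Gamma\le M^k$.

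Consider the following process, which is defined for every real matrix $A$. In each round, reveal $\sum_uP_uA_{uv}$ for the $k+3$ links $v$ of largest power, breaking ties by index. Decide their outcomes by \eqref{eq:sinr}, and let all other links fail. On $E$ this is the true execution. Let $\mathbb P_{\mathbf v}$ be the law of the values revealed in $t$ rounds, given $\mathbf v=(v_1,\dots,v_k)$. Let $\mathbb P_0$ be their law when instead $A_{uv}=1+\xi_{uv}$ for all $u\ne v$. Under $\mathbb P_0$, with probability at least $1-2/n$, no round has more than three successes.

Each revealed value is a linear query to one column of $A$. Replace the query by its normalized component orthogonal to the earlier queries to that column, omitting it if this component is zero. Given the past, the answer is then Gaussian with variance $\nu$ under both laws. Let $\Pi_v$ be the orthogonal projection onto the span of all queries to column $v$. Let $\delta_v$ be the difference between the two means of that column, and let $e_u$ be the unit vector of $u$. The chain rule for Kullback--Leibler divergence and the Cauchy--Schwarz inequality give
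\[
\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_{\mathbf v})=\frac1{2\nu}\,\Ex_0\sum_v\|\Pi_v\delta_v\|^2
\le\frac k{2\nu}\,\Ex_0\sum_{i>j}\|\Pi_{v_j}e_{v_i}\|^2 .
\]
Under $\mathbb P_0$ the projections do not depend on $\mathbf v$, and $\sum_{u\ne v}\|\Pi_ve_u\|^2=\sum_v\operatorname{rank}\Pi_v\le(k+3)t$. The divergence averaged over $\mathbf v$ is therefore at most
\[
\frac{k^3(k+3)t}{2\nu\, n(n-1)}.
\]
This is at most $1/50$ for $t\le c_kn^2/\log n$, if $c_k$ is small. By Pinsker's inequality, the average total variation distance is at most $1/10$. So with probability at least $9/10-4/n\ge1/2$, the event $E$ holds and no round has more than three successes.
\end{proof}

\section{Conclusions}
Senders that see only their own successes and failures can reach a constant fraction of the capacity with power control, in any metric space. Up to logarithmic factors, the worst-case time is linear in $n/|OPT_P|$, except when the noise is negligible and the uniform-power capacity is bounded, where it is quadratic.

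We have not determined the exact logarithmic factors, nor whether $\min\{\Lambda,\Gamma\}$ can be replaced by $\Delta$ in them. Our algorithm also relies on a common start and on all links following it. It remains open whether a constant ratio can be combined with the tolerance of no-regret play for late or uncooperative links.

\end{document}
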